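# The Irreducible Subsystems of an $A$-hypergeometric System

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper determines all irreducible subrepresentations of the monodromy of an $A$-hypergeometric system, in every dimension and for every complex exponent. Neither normality nor non-resonance is assumed, and the holonomic rank may jump. Theorem 1.2 expresses the sum of these subrepresentations, the *socle*, in polyhedral terms. Theorem 4.3 deduces the exact number of independent algebraic solutions, and a necessary and sufficient condition for the existence of a Liouvillian solution. For monomial curves the outcome is an explicit list, Theorem 4.4.

Let $A=\{a_1,\dots,a_r\}$ span the lattice $\mathbb Z^{n+1}$, and suppose that $\deg a_j=1$ for all $j$ and some linear form $\deg$. Let $I_A\subset\mathbb C[\partial_1,\dots,\partial_r]$ be the toric ideal, and let $\theta=\sum_j a_jx_j\partial_j$ be the vector of Euler operators. The $A$-hypergeometric system with exponent $\alpha\in\mathbb C^{n+1}$ is
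$$I_A\,\varphi=0,\qquad \theta\varphi=\alpha\varphi. \tag{0.1}$$
It is holonomic with regular singularities. We write $\mathcal H(\alpha)$ for its space of solutions at a generic point, regarded as a monodromy representation.

Our starting point is the work of Cattani, D'Andrea and Dickenstein [10] on the case $n=1$, $\alpha\in\mathbb Z^2$. For a curve of degree $d$ they show that the rational solutions are Laurent polynomials and span a space of dimension at most two. They construct the algebraic solutions from the roots of the generic polynomial. They prove that the rank is $d$, except when there are two independent rational solutions, in which case it is $d+1$. In their setting the algebraic solutions form exactly the socle.

For $n>1$, rational solutions are studied in [11, 12]. The system is irreducible for non-resonant $\alpha$ [18], and [25] decides irreducibility in general. Some invariant subspaces are constructed in [16]. Irreducible quotients of the $D$-module are studied in [24]. For normal $A$ and $\alpha=0$ its composition factors are found by Reichelt and Walther [21], who leave the monodromy open. The difficulty is that many factors have rank zero and hide the monodromy constituents lying below them.

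Beukers [3] decides when all solutions are algebraic, for normal $A$ and non-resonant $\alpha$, and Bod [5] lists the planar cases. For one variable and arbitrary parameters see [17] and, for Liouvillian solutions of the Gauss equation, [19]. We know of no published description of the socle, or of the algebraic solutions, for general $A$ and resonant $\alpha$.

In §1 we state the main theorem. In §2 we use partial fractions to show that the contribution of a face coset to the socle is either complete or zero. In §3 we compute these contributions by Hodge theory and decide which ones occur. In §4 we select the algebraic and Liouvillian ones. We do not treat confluent systems. We decide whether a Liouvillian solution exists, but we do not compute the dimension of the space of all of them.

## 1. Facial cosets

A *face* $F$ is the set of points of $A$ on a face of the cone $\mathbb R_{\ge0}A$. We allow $\emptyset$ and $A$, and write $j\in F$ for $a_j\in F$. A *facial coset*, or simply a *coset*, is a set $\sigma=\lambda+\mathbb ZF$ with $\lambda\in\mathbb CF$. It determines $F=F_\sigma$, and it is *rational* if $\lambda\in\mathbb QF$. Put $|\sigma|=\dim\mathbb CF$. Let $\mathrm{vol}(\sigma)$ be the volume of the convex hull of $F$ and the origin, normalized with respect to $\mathbb ZF$; it is $1$ for $F=\emptyset$.

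The exponent enters through the finite set
$$\mathcal E(\alpha)=\{\sigma:\ \sigma\cap(\alpha-\mathbb NA)\ne\emptyset\},$$
introduced by Mutsumi Saito [23]. It is upward closed under inclusion.

A coset contains only finitely many cosets. Those between $\rho$ and $\sigma$ correspond to the faces between $F_\rho$ and $F_\sigma$. Let $g(\rho,\sigma;t)=\sum g_i(\rho,\sigma)t^i$ be the toric $g$-polynomial of this interval [27]. It is $1$ for a simplex and $1+(m-3)t$ for an $m$-gon. Define integers $\ell(\sigma)$ recursively by
$$\mathrm{vol}(\sigma)=\sum_{\rho\subset\sigma}\ell(\rho)\,g(\rho,\sigma;1). \tag{1.1}$$
They are twisted versions of Stanley's local $h^*$-numbers, and we shall see that they are non-negative. Define $b(\sigma)\neq0$ and $w(\sigma)$ by
$$\sum_{\rho\subset\sigma}\ell(\rho)\,u^{2|\sigma|-|\rho|}\,g(\rho,\sigma;u^{-2})=b(\sigma)\,u^{w(\sigma)}+\text{higher powers of }u, \tag{1.2}$$
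and set $\kappa(\sigma)=w(\sigma)-|\sigma|$. Let $\mu(\rho,\sigma)=g_i(\rho,\sigma)$ if $\rho\subset\sigma$ and $2i=2|\sigma|-|\rho|-w(\sigma)$, and let it be $0$ if there is no such $i$. If $\ell(\sigma)>0$, then $\kappa(\sigma)=0$ and $b(\sigma)=\ell(\sigma)$.

We also need the minimal extension sheaves of [2, 7]. Let $S_\tau$ be the ring of polynomial functions on $\mathbb CF_\tau$. For a graded $S_\tau$-module $M$, let $\overline M$ be its reduction modulo linear forms. Put $\mathcal B_\rho(\rho)=S_\rho$, and $\mathcal B_\rho(\tau)=0$ if $\tau\not\supset\rho$. For $\tau\supsetneq\rho$, let $\mathcal B_\rho(\tau)$ be the minimal graded free $S_\tau$-module mapping onto $\varprojlim_{\tau'\subsetneq\tau}\mathcal B_\rho(\tau')$.

Let $U$ be upward closed among the cosets contained in $\sigma$. We denote by
$$T_\rho(U)\subset\overline{\mathcal B_\rho(\sigma)}$$
the image of the elements of $\mathcal B_\rho(\sigma)$ that restrict to zero at every $\tau\notin U$. It is computed by linear algebra on the cone.

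**Definition 1.1.** A non-empty $U$ is *admissible* if $T_\rho(U)=0$ for every $\rho\subsetneq\sigma$ with $\kappa(\rho)\le\kappa(\sigma)$. A coset $\sigma\in\mathcal E(\alpha)$ is *admissible* if $U=\{\tau\in\mathcal E(\alpha):\tau\subset\sigma\}$ is.

**Theorem 1.2.** *To the cosets $\rho$ with $\ell(\rho)>0$ correspond pairwise non-isomorphic irreducible monodromy representations $\mathbb V_\rho$ of dimension $\ell(\rho)$, with $\mathbb V_{\{0\}}$ trivial. Put $\mathbb S_\sigma=\bigoplus_\rho\mathbb V_\rho^{\,\mu(\rho,\sigma)}$. Then, for every $\alpha\in\mathbb C^{n+1}$,*
$$\mathrm{soc}\,\mathcal H(\alpha)\ \cong\bigoplus_{\sigma\in\mathcal E(\alpha)\ \text{admissible}}\mathbb S_\sigma .$$
*In particular, the dimension of the socle is the sum of the $b(\sigma)$ over the admissible cosets.*

The proof will be completed in §3.

**1.3. Remarks:** i) A minimal element of $\mathcal E(\alpha)$ is admissible, by the minimality of $\mathcal B_\rho(\sigma)$. If $\mathrm{Re}\,\alpha$ lies in the Euler–Jacobi cone, the interior of $-\mathbb R_{\ge0}A$, then $\mathcal E(\alpha)$ consists of $\sigma=\alpha+\mathbb Z^{n+1}$ alone, and the socle is $\mathbb S_\sigma$.

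ii) If the cone is simplicial, then $\mathcal B_\rho(\tau)=S_\tau$ for $\tau\supset\rho$, so $T_\rho(U)\ne0$ exactly when $\rho\in U$. Thus $\sigma$ is admissible if and only if $\kappa(\rho)>\kappa(\sigma)$ for all $\rho\subsetneq\sigma$ in $\mathcal E(\alpha)$.

**1.4. Examples:** i) Take a monomial curve of degree $d\ge2$ and $\alpha\in\mathbb Z^2$. The triple $(\ell,\kappa,b)$ is $(1,0,1)$ for $\{0\}$, is $(0,1,1)$ for the two vertex cosets, and is $(d-1,0,d-1)$ for $\mathbb Z^2$.

If $\alpha\in\mathbb NA$, only $\{0\}$ is admissible. Otherwise every member of $\mathcal E(\alpha)$ is admissible. The socle then consists of one non-trivial summand of dimension $d-1$, and one trivial summand for each vertex coset in $\mathcal E(\alpha)$. These are the root functions and Laurent polynomials of [10], and two vertices give the rank jump.

ii) For the unit square and $\sigma=\mathbb Z^3$, the polynomial (1.2) is $u^4+u^6$. At $\alpha=(-2,-1,-1)$ the socle is therefore spanned by $1/(x_1x_4-x_2x_3)$, the function of [10, Example 1.11].

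iii) Let $A$ consist of $a_0,a_1,a_2,a_3$, with the single relation $a_1+a_2+a_3=3a_0$, and let $\alpha=-a_1$. Both $\mathbb Za_1$ and $\mathbb Z^3$ are admissible. So $\mathcal H(\alpha)$ is a direct sum of irreducible representations of dimensions $1$ and $2$.

## 2. Residues and partial fractions

Let $D$ be the Weyl algebra. For a $D$-module $X$, let $\mathrm{Sol}_\alpha(X)$ be the space of solutions of (0.1) in $X$. Given such a solution $\varphi$ and $\gamma=\alpha-Au$ with $u\in\mathbb N^r$, we write $\varphi_\gamma=\partial^u\varphi$.

By the Fourier transform, a $D$-module is also a right module on the dual space, with coordinates $y_j=\partial_j$. There the variety $Y$ of $I_A$ is the union of the torus orbits $O_F=\mathrm{Spec}\,\mathbb C[\mathbb ZF]$. Let $\mathfrak p_F$ be the ideal of the closure of $O_F$.

For a coset $\sigma$ with face $F$, the forms $e_\gamma=t^{-\gamma}dt/t$, $\gamma\in\sigma$, span a rank one connection $\mathcal O_\sigma$ on $O_F$. Let $\Delta_\sigma$ and $\nabla_\sigma$ be its $!$- and $*$-direct images in $y$-space, and let $L_\sigma$ be the image of $\Delta_\sigma\to\nabla_\sigma$. We recall some standard facts (see [18, 21, 28]).

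- $L_\sigma$ is the only simple quotient of $\Delta_\sigma$ and the only simple submodule of $\nabla_\sigma$. Their other composition factors are modules $L_\tau$ with $\tau\subsetneq\sigma$.
- A module generated by a solution of (0.1) is twisted equivariant and lives on $Y$. Its composition factors are modules $L_\tau$. On an orbit open in its $y$-support it is a direct sum of modules $\mathcal O_\tau$.
- $\nabla_\sigma$ has rank $\mathrm{vol}(\sigma)$ on $x$-space [1]. It is presented by the generators $e_\gamma$, $\gamma\in\sigma$, and the relations
$$\theta e_\gamma=\gamma e_\gamma,\qquad \partial_je_\gamma=e_{\gamma-a_j}\ \ (j\in F),\qquad\partial_je_\gamma=0\ \ (j\notin F). \tag{2.1}$$

We say that a property holds for *deep* $\gamma\in\sigma$ if it holds on $\gamma_0-\mathbb NF$ for some $\gamma_0\in\sigma$. Let $X$ be a union of holonomic modules. By adjunction, $\mathrm{Hom}(\Delta_\sigma,X)$ is the space of families in $X$ that are defined and satisfy (2.1) for deep $\gamma$, two families being identified if they agree for deep $\gamma$. We write $\tilde e_\gamma\in\Delta_\sigma$ for the universal family.

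From now on, supports and ranks refer to $x$-space. Let $Z_\sigma$ be the support of $L_\sigma$. For a simple holonomic module $P$ with support $Z$, let $\hat P$ be its stalk at the generic point of $Z$. It is the union of the modules $P[1/q]$ with $q|_Z\neq 0$, and each of its non-zero submodules contains $P$.

If $L_\rho$ has positive rank, let $\mathbb V_\rho$ be the monodromy representation on its solutions. These modules are regular [8], so the $\mathbb V_\rho$ are irreducible and pairwise non-isomorphic. They exhaust the constituents of $\mathcal H(\alpha)$, and $\mathbb V_\rho$ occurs in the socle $\dim\mathrm{Sol}_\alpha(\hat L_\rho)$ times.

**Lemma 2.1.** *The space $\mathrm{Sol}_\alpha(\nabla_\sigma)$ is spanned by*
$$e_\alpha=\sum_u e_{\alpha-Au}\,\frac{x^u}{u!},$$
*summed over the $u\in\mathbb N^{A\setminus F}$ with $\alpha-Au\in\sigma$. This element is non-zero exactly when $\sigma\in\mathcal E(\alpha)$, and $\partial_je_\alpha=e_{\alpha-a_j}$ for all $j$.*

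**Proof:** The sum is finite because $F$ is a face. The derivative formula follows from (2.1) and shows that $e_\alpha$ is a solution.

Conversely, expand a solution as a polynomial in the $x_j$, $j\notin F$. Its coefficients are killed by $\mathfrak p_F$, so they lie in $\mathcal O_\sigma$ by Kashiwara's theorem. Hence the coefficient of $x^u/u!$ is $c_ue_{\alpha-Au}$. For two indices $u,u'$ of the sum there are $v,v'\in\mathbb N^F$ with $A(u+v)=A(u'+v')$. The corresponding toric equation gives $c_u=c_{u'}$. ⋄

For a solution $\varphi$, let $\dim\varphi$ be the Krull dimension of $\mathbb C[\partial]\varphi$.

**Lemma 2.2.** *Let $\varphi\in\mathrm{Sol}_\alpha(X)$ and $\dim\varphi\le k$. For each $\sigma\in\mathcal E(\alpha)$ with $|\sigma|=k$, the $\varphi_\gamma$ with deep $\gamma\in\sigma$ define a map $\Delta_\sigma\to X$. All these maps vanish if and only if $\dim\varphi<k$.*

We call these maps the *leading terms* of $\varphi$.

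**Proof:** The module $\mathbb C[\partial]\varphi$ is the quotient of $\mathbb C[\mathbb NA]$ by a monomial ideal. Each of its minimal primes is therefore some $\mathfrak p_F$, and is the annihilator of some $\varphi_\gamma$. The Euler equations then force $\gamma\in\mathbb CF$.

Let $\gamma\in\sigma\cap(\alpha-\mathbb NA)$ and $j\notin F=F_\sigma$. No derivative of $\partial_j\varphi_\gamma$ has its exponent in $\mathbb CF$. So $\mathfrak p_F$ is not a minimal prime of $\mathbb C[\partial]\partial_j\varphi_\gamma$ and, by dimension, does not contain its annihilator. Hence $\partial_j\varphi_\gamma=0$ for deep $\gamma$, which gives (2.1). The last assertion follows from the first paragraph. ⋄

The next result is the key to the main theorem.

**Proposition 2.3.** *Let $P$ be simple and holonomic, and let $h:\Delta_\sigma\to\hat P$ be non-zero.*

i) *There is a $D$-linear map $R:\hat P\to\hat L_\sigma$ with $Rh\ne0$.*

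ii) *There is a linear map $C:\hat L_\sigma\to\hat P$, commuting with all $\partial_i$ and $x_i\partial_i$, such that $C(e_\gamma)=h(\tilde e_\gamma)$ for deep $\gamma$.*

**Proof:** We use induction on the dimension of the support $Z$ of $P$. The image of $h$ contains $P$, so $P=L_\tau$ with $\tau\subset\sigma$. If $\tau=\sigma$, then $h$ is a multiple of the canonical map, because $L_\sigma$ occurs once in $\Delta_\sigma$. We can then take scalars for $R$ and $C$.

Otherwise choose $j\in F_\sigma\setminus F_\tau$. Since $\partial_j$ is locally nilpotent on $P$, we have $P=P'[x_j]$ and $Z=Z'\times\mathbb C$, with $P'$ simple in the other variables.

The maximal ideal of the local ring at $Z'$ is locally nilpotent on $\hat P'$. So $\hat P$ is obtained from $\hat P'[x_j]$ by inverting the monic polynomials in $x_j$ over that ring. Division with remainder gives
$$\hat P=\hat P'[x_j]\oplus\hat P^-,$$
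where $\hat P^-$ consists of the proper fractions. The first summand is a $D$-submodule. The second is stable under all $\partial_i$ and $x_i\partial_i$.

The quotient $\hat P/\hat P'[x_j]$ is the direct sum of the modules of principal parts along the divisors $W\subset Z$ that dominate $Z'$. By Kashiwara's theorem, the summand at $W$ is the direct image of the pull-back to $W$ of the generic connection of $P'$. It is semisimple because $W\to Z'$ is generically finite. We obtain a $D$-linear surjection
$$(R_\nu):\ \hat P\longrightarrow\bigoplus_\nu\hat P_\nu, \tag{2.2}$$
where each $P_\nu$ is simple with support of dimension $\dim Z-1$. Let $(C_\nu)$ be the section with image $\hat P^-$.

Since $j\in F_\sigma$ and powers of $\partial_j$ kill polynomial parts, $h(\tilde e_\gamma)$ lies in $\hat P^-$ for deep $\gamma$. Therefore
$$h(\tilde e_\gamma)=\sum_\nu C_\nu R_\nu h(\tilde e_\gamma). \tag{2.3}$$
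Some $R_\nu h$ is thus non-zero, and only finitely many are. Apply the inductive hypothesis to them. Composing with one $R_\nu$ gives i). Composing with the $C_\nu$ and summing gives ii). ⋄

Let $\nabla'_\sigma$ be the submodule of those $\varphi\in\nabla_\sigma$ for which $q\varphi\in L_\sigma$ for some polynomial $q(x)$ with $q|_{Z_\sigma}\neq0$. Localization embeds $\nabla'_\sigma$ in $\hat L_\sigma$, since a non-zero kernel would contain $L_\sigma$. Consequently, for a submodule $X$ of $\nabla_\sigma$ containing $L_\sigma$,
$$X\subset\nabla'_\sigma\iff\dim\mathrm{supp}(X/L_\sigma)<\dim Z_\sigma. \tag{2.4}$$

**Theorem 2.4.** *For every simple holonomic $P$,*
$$\dim\mathrm{Sol}_\alpha(\hat P)=\sum_\sigma\dim\mathrm{Hom}(\Delta_\sigma,\hat P),$$
*summed over the $\sigma\in\mathcal E(\alpha)$ with $e_\alpha\in\nabla'_\sigma$.*

**Proof:** Filter the solutions by $\dim\varphi$. By Lemma 2.2, the leading terms embed the $k$-th graded piece in $\bigoplus\mathrm{Hom}(\Delta_\sigma,\hat P)$, summed over $\sigma\in\mathcal E(\alpha)$ with $|\sigma|=k$. We determine the image.

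Suppose that $e_\alpha\in\nabla'_\sigma\subset\hat L_\sigma$, and let $h:\Delta_\sigma\to\hat P$ be non-zero. With $C$ as in Proposition 2.3, $C(e_\alpha)$ is a solution of dimension at most $k$ whose leading term at $\sigma$ is $h$. Its other leading terms vanish because those of $e_\alpha$ do: no other $L_{\sigma'}$ with $|\sigma'|=k$ occurs in $\nabla_\sigma$.

Conversely, suppose that $\varphi$ has leading term $h\ne0$ at $\sigma$. With $R$ as in Proposition 2.3, $\psi=R\varphi$ is a non-zero solution in $\hat L_\sigma$, of dimension at most $k$. The module $D\psi$ contains $L_\sigma$, and $O_{F_\sigma}$ is open in its $y$-support. Its restriction to this orbit is semisimple. By adjunction, the inclusion $L_\sigma\subset\nabla_\sigma$ extends to a map $D\psi\to\nabla_\sigma$.

By Lemma 2.1 this non-zero map sends $\psi$ to a non-zero multiple of $e_\alpha$. Since $q\psi\in L_\sigma$ for some $q$ with $q|_{Z_\sigma}\neq 0$, we get $e_\alpha\in\nabla'_\sigma$. ⋄

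## 3. Weights and admissible cosets

Until the last proof of this section, all cosets are rational.

We use algebraic mixed Hodge modules [22] with complex coefficients [14, Appendix A]. Their morphisms are strict for the Hodge and weight filtrations. The space of $D$-linear maps between two of them carries a natural mixed Hodge structure, and the morphisms are its Hodge classes of type $(0,0)$. By [15, Proposition 1.13], a polarizable variation of Hodge structure is a direct sum of variations with irreducible monodromy, each determined by its monodromy up to a shift of bidegrees. In particular, such a summand is unitary exactly when it has a single Hodge type.

Let $\sigma=\lambda+\mathbb ZF$ and $\Lambda=\mathbb ZF+\mathbb Z\lambda$. Then $\mathcal O_\sigma$ is a summand of the direct image of $\mathbb Q^H[|\sigma|](|\sigma|)$ from the covering torus $\mathrm{Spec}\,\mathbb C[\Lambda]$. It has weight $-|\sigma|$, its Hodge filtration $\mathsf F$ jumps at $0$, and its conjugate is $\mathcal O_{-\sigma}$. This makes $\Delta_\sigma$, $\nabla_\sigma$ and $L_\sigma$ into Hodge modules on $y$-space, with $L_\sigma$ the lowest weight part of $\nabla_\sigma$.

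These modules are graded by the degree $\chi$ in $y$. The element $x^ue_\gamma$ has $\chi=-\deg\gamma-|u|$. By [13, Theorem 1.4], the Fourier transform lifts to an exact functor on such Hodge modules. It preserves the weight filtration and, in degree $\chi$, turns $\mathsf F_p$ into $\mathsf F_{p+\chi}$. Both statements hold up to shifts that depend only on $r$ and on $\chi$ modulo $\mathbb Z$. We suppress these shifts, so that $\mathsf F$ has rational indices on $x$-space.

Put $\sigma^-=\sigma\cap(-\mathbb R_{\ge0}F)$, and let $\sigma^\circ$ be the part in the relative interior of this cone. Then $\sigma^-$ is the disjoint union of the $\tau^\circ$ with $\tau\subset\sigma$, and
$$\mathcal E(\gamma)=\{\tau':\tau'\supset\tau\}\qquad\text{for }\gamma\in\tau^\circ. \tag{3.1}$$
Let $\mathcal R(\sigma)$ be the free $\mathbb C[x]$-module on the monomials $t^{-\gamma}$, $\gamma\in\sigma^-$. It is an $S_\sigma$-module, a linear form $\xi$ acting as $\sum_{j\in F}\xi(a_j)x_jt^{a_j}$.

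The following adapts results of [20, 21] to cosets.

**Proposition 3.1.** i) *For $\rho\subset\sigma$, the module $L_\rho$ occurs in $\Delta_\sigma$ exactly $g_i(\rho,\sigma)$ times in weight $-(2|\sigma|-|\rho|-2i)$, and in no other weights.*

ii) *$\mathsf F_p\nabla_\sigma$ is generated over $\mathbb C[x]$ by the $e_\gamma$ with $\gamma\in\sigma^-$ and $-\deg\gamma\le p$. The module $\mathcal R(\sigma)$ is free over $S_\sigma$, and $\mathrm{gr}^{\mathsf F}\nabla_\sigma=\overline{\mathcal R(\sigma)}$.*

iii) *$\Delta_\sigma$ is presented by generators $\tilde e_\gamma$, $\gamma\in\sigma^\circ$, and the relations (2.1). Those with $-\deg\gamma\le p$ generate $\mathsf F_p\Delta_\sigma$ over $\mathbb C[x]$.*

**Proof:** Let $\bar Y=\mathrm{Spec}\,\mathbb C[\Lambda\cap\mathbb R_{\ge0}F]$, and let $j$ be the inclusion of its torus. By [21], the intersection complex of an orbit closure of codimension $e$ occurs in $j_*\mathbb Q^H[|\sigma|]$ exactly $g_i$ times in weight $|\sigma|+e-2i$. Dualize, twist, and apply the finite map from $\bar Y$ to $y$-space. The intersection complex of the face $G$ becomes the sum of the $L_\rho$ with $F_\rho=G$ and $\rho\subset\Lambda$. Taking the summand belonging to $\sigma$ gives i).

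Let $\tilde Y\to\bar Y$ be a projective toric resolution with boundary $B$. On $\tilde Y$, the filtered $*$- and $!$-extensions from the torus are resolved by the logarithmic Spencer complexes of $\omega_{\tilde Y}(B)$ and $\omega_{\tilde Y}$, respectively [22, §3]. The logarithmic tangent bundle is trivial. These two line bundles have no higher cohomology, by toric vanishing. Their sections are spanned by the forms $t^\delta dt/t$, with $\delta\in\Lambda$ in the closed cone and in its relative interior, respectively.

So $\nabla_\sigma$ is computed by the Koszul complex of the relations $(\theta-\gamma)e_\gamma$ on $\bigoplus_{\gamma\in\sigma^-}\mathbb C[x]e_\gamma$, filtered by the degree in $x$. The same holds for $\Delta_\sigma$, with $\sigma^\circ$ in place of $\sigma^-$. After the shift by $\chi$, this is the filtration by $-\deg\gamma$.

By the direct image theorem these complexes are strict. They have cohomology only in degree zero, so the same holds for the associated graded complexes. For $\nabla_\sigma$, this says that a basis of the linear forms is a regular sequence on $\mathcal R(\sigma)$. Assertions ii) and iii) follow. ⋄

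**Proposition 3.2.** i) *$L_\sigma$ has rank $\ell(\sigma)$, and $Z_\sigma$ has codimension $\kappa(\sigma)$.*

ii) *If $P$ is a simple Hodge module with support $Z$, then $\mathrm{Hom}_D(\Delta_\sigma,\hat P)$ is pure of weight $\mathrm{wt}\,P-\mathrm{codim}\,Z+w(\sigma)$.*

iii) *If $\ell(\rho)>0$, then $\dim\mathrm{Hom}_D(\Delta_\sigma,\hat L_\rho)=\mu(\rho,\sigma)$.*

**Proof:** The modules $\Delta_\sigma$ and $\nabla_\sigma$ have the same composition factors. By Proposition 3.1 i), the ranks of the $L_\rho$ satisfy (1.1), so they equal the $\ell(\rho)$.

Put $w'=|\sigma|+\mathrm{codim}\,Z_\sigma$. We prove ii) with $w'$ in place of $w(\sigma)$, by the induction of Proposition 2.3. It holds for $P=L_\sigma$, and hence for its twists, since the canonical map has weight zero.

In the inductive step, $P$ is a smooth variation on $Z$ near the generic point of each $W$. So (2.2) is the Poincaré residue. It is a Hodge morphism, with each $P_\nu$ pure of weight $\mathrm{wt}\,P+1$. The codimension also increases by one. By (2.3), the map $h\mapsto(R_\nu h)$ is injective, and the claim follows.

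It follows that the largest semisimple quotient of $\mathbb C(x)\otimes\Delta_\sigma$, namely
$$\bigoplus_{\ell(\rho)>0}\mathrm{Hom}_D(\Delta_\sigma,\hat L_\rho)^*\otimes\hat L_\rho,$$
is pure of weight $-w'$. The top weight quotient of $\mathbb C(x)\otimes\Delta_\sigma$ is semisimple, so the two quotients coincide. By Proposition 3.1 i) and (1.2), the top weight is $-w(\sigma)$, and $\hat L_\rho$ occurs there $\mu(\rho,\sigma)$ times. Hence $w'=w(\sigma)$, and all the assertions follow. ⋄

For $U$ upward closed among the cosets in $\sigma$, let $\nabla(U)\subset\nabla_\sigma$ be the $\mathbb C[x]$-span of the $e_\gamma$ with $\gamma\in\tau^\circ$, $\tau\in U$. It is a $D$-submodule, and $\nabla(\{\sigma\})=L_\sigma$.

**Lemma 3.3.** i) *If $U=\{\tau\in\mathcal E(\alpha):\tau\subset\sigma\}$, then $De_\alpha=\nabla(U)$.*

ii) *$\nabla(U)$ is a Hodge submodule, and $\mathsf F_p\nabla(U)$ is spanned over $\mathbb C[x]$ by its generators $e_\gamma$ with $-\deg\gamma\le p$. If $\tau$ is minimal in $U$ and $U'=U\setminus\{\tau\}$, then $\nabla(U)/\nabla(U')$ is a Hodge quotient of $\Delta_\tau$.*

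**Proof:** i) If $e_\alpha$ were non-zero in $\nabla_\sigma/\nabla(U)$, it would have a non-zero leading term there at some $\tau\in\mathcal E(\alpha)$. Then $L_\tau$ occurs in $\nabla_\sigma$, so $\tau\in U$. But $e_\gamma\in\nabla(U)$ for deep $\gamma\in\tau$, a contradiction.

Conversely, let $\gamma\in\tau^\circ$ with $\tau\in U$. By (3.1), $\mathcal E(\gamma)\subset\mathcal E(\alpha)$. So $e_\gamma$ has no non-zero leading term in $\nabla_\sigma/De_\alpha$, and it lies in $De_\alpha$.

ii) We use induction on $U$. Put $Q=\nabla_\sigma/\nabla(U')$. By Proposition 3.1 iii), the rule $\tilde e_\gamma\mapsto e_\gamma$ defines a map $h:\Delta_\tau\to Q$ with image $\nabla(U)/\nabla(U')$. By strictness, it suffices to show that $h$ is a Hodge morphism.

As a $D$-module, $Q$ is filtered by quotients of the $\Delta_{\tau'}$ with $\tau'\notin U'$. Among these cosets only $\tau$ itself contains $\tau$. So $L_\tau$ occurs at most once in $Q$, and $\dim\mathrm{Hom}_D(\Delta_\tau,Q)\le1$.

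By (2.1) and Lemma 2.1, $\mathrm{Hom}_D(\nabla_\sigma,\nabla_\tau)$ is spanned by the map $\pi$ that sends each $e_\gamma$ to the solution $e_\gamma$ of $\nabla_\tau$. By (3.1), $\pi$ kills the $e_\gamma$ with $\gamma\in\sigma^-\setminus\tau^-$. So it maps each $\mathsf F_p$ onto $\mathsf F_p$. The same holds for $-\sigma$ and $-\tau$. Hence this one-dimensional Hodge structure has type $(0,0)$, and $\pi$ is a Hodge morphism.

Now $\pi$ factors through $Q$, and $\pi h$ is the canonical map $\Delta_\tau\to\nabla_\tau$. Therefore $h$ has type $(0,0)$. ⋄

The next proof decomposes a sheaf of semigroup rings into minimal extension sheaves, a device used by Borisov [6].

**Proposition 3.4.** *A non-empty $U$ is admissible if and only if $\nabla(U)\subset\nabla'_\sigma$.*

**Proof:** The modules $\mathcal R(\tau)$, $\tau\subset\sigma$, are bigraded by the degrees in $t$ and $x$. They form an inverse system, in which restriction to $\tau$ kills the $t^{-\gamma}$ with $\gamma\notin\tau$. The map
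$$\mathcal R(\tau)\to\varprojlim_{\tau'\subsetneq\tau}\mathcal R(\tau')$$
is onto, and its kernel is spanned over $\mathbb C[x]$ by the $t^{-\gamma}$ with $\gamma\in\tau^\circ$.

Since $\mathcal R(\tau)$ is free over $S_\tau$, it is the direct sum of the minimal free cover of the target and a free module $S_\tau\otimes K_\tau$ mapping to zero. Here $K_\tau$ is the image of the kernel in $\overline{\mathcal R(\tau)}$, which is $\mathrm{gr}^{\mathsf F}L_\tau$. By induction on $\tau$ we get an isomorphism of bigraded inverse systems
$$\mathcal R\cong\bigoplus_{\rho\subset\sigma}\mathcal B_\rho\otimes\mathrm{gr}^{\mathsf F}L_\rho .$$

By Lemma 3.3 ii), $\mathrm{gr}^{\mathsf F}\nabla(U)$ is the image in $\overline{\mathcal R(\sigma)}$ of the elements that restrict to zero outside $U$. Thus, as bigraded vector spaces,
$$\mathrm{gr}^{\mathsf F}\bigl(\nabla(U)/L_\sigma\bigr)\cong\bigoplus_{\rho\subsetneq\sigma}T_\rho(U)\otimes\mathrm{gr}^{\mathsf F}L_\rho .$$
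Each $\mathrm{gr}^{\mathsf F}_p$ is a finitely generated graded $\mathbb C[x]$-module, and its Hilbert function determines the dimension of its support. By Proposition 3.2 i), the support of $\nabla(U)/L_\sigma$ therefore has codimension
$$\min\{\kappa(\rho):\ \rho\subsetneq\sigma,\ T_\rho(U)\ne0\}.$$
Now apply (2.4). ⋄

We pass to complex exponents. Let $\sigma=\lambda+\mathbb ZF$ be any coset, and let $H$ be the smallest affine subspace defined over $\mathbb Q$ that contains $\lambda$. A *specialization* of $\sigma$ is a coset $\sigma'=\lambda'+\mathbb ZF$, with $\lambda'\in H$ rational, that meets $\mathbb CG$ for the same faces $G\subset F$ as $\sigma$ does.

If $\sigma$ meets $\mathbb CG$, then $H$ lies in a lattice translate of $\mathbb CG$. So the condition excludes only a locally finite family of proper affine subspaces of $H$. Translation by $\lambda'-\lambda$ is an isomorphism $\rho\mapsto\rho'$ between the posets of cosets in $\sigma$ and in $\sigma'$. It preserves faces, and hence all the invariants of §1.

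**Proof of Theorem 1.2:** For rational $\alpha$, combine Theorem 2.4, Proposition 3.2, Lemma 3.3 i) and Proposition 3.4.

In general, let $\alpha'+\mathbb Z^{n+1}$ be a specialization of $\alpha+\mathbb Z^{n+1}$. Translation identifies $\mathcal E(\alpha)$ with $\mathcal E(\alpha')$. Let $Y^\circ$ be the union of the orbits $O_F$ for which $\mathbb CF$ meets $\alpha+\mathbb Z^{n+1}$. It is open in $Y$. No $L_\rho$ with $\rho\subset\alpha+\mathbb Z^{n+1}$ vanishes on $Y^\circ$. So restriction to $Y^\circ$ preserves the submodule lattices of the modules concerned, and likewise for $\alpha'$.

Write $\alpha-\alpha'=\sum z_i\delta_i$, with $z_i\in\mathbb C$ and with each $\delta_i$ in all these lattices $\mathbb ZF$. The $t^{\delta_i}$ are units on $Y^\circ$. Near $O_F$ they lift to Laurent monomials in the $y_j$, $j\in F$. The quotient of two lifts is $1$ on $Y$, so its complex powers act on modules living on $Y$ by the binomial series.

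We can therefore tensor with the flat line bundle $\prod(t^{\delta_i})^{z_i}$. This is an equivalence of categories on $Y^\circ$. It preserves the equations $I_A\varphi=0$ and shifts the Euler operators. So it carries the module of (0.1) to the one with exponent $\alpha'$, and it carries $\nabla_\rho$ and $L_\rho$ to $\nabla_{\rho'}$ and $L_{\rho'}$.

The ranks of the $L_\rho$ thus satisfy (1.1) again. The largest generically semisimple quotient of a module is determined by its submodule lattice, its composition factors, and their ranks. Hence the theorem for $\alpha'$ implies the theorem for $\alpha$. ⋄

## 4. Algebraic and Liouvillian solutions

For a rational coset $\sigma=\lambda+\mathbb ZF$ put
$$c(\sigma)=\min\{-\deg\gamma:\gamma\in\sigma^\circ\}.$$
We call $\sigma$ *tight* if $c(\sigma)+c(-\sigma)=w(\sigma)$. We call it *toral* if $k\sigma=k\lambda+\mathbb ZF$ is tight for every $k$ prime to the order of $\lambda$ modulo $\mathbb ZF$.

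An arbitrary coset is *toral* if all its specializations are. This is a finite check. Indeed, $c(\sigma)+c(-\sigma)$ is constant on the cells cut out in $\mathbb RF/\mathbb ZF$ by the lattice translates of the facet hyperplanes.

**Proposition 4.1.** *Let $\sigma$ be rational.*

i) *We have $c(\sigma)+c(-\sigma)\le w(\sigma)$. If $\sigma$ is tight, every irreducible summand of $\mathbb S_\sigma$ is unitary. Otherwise none is.*

ii) *If $w(\tau)\ge w(\sigma)$ for all $\tau\in U$, then $U$ is admissible. If $\sigma$ is tight, the converse holds.*

**Proof:** i) Let $\mathbb V_\rho$ be a summand. By Proposition 3.2 there is a non-zero Hodge morphism $\Delta_\sigma\to\hat P$, where $P$ is a twist of $L_\rho$ of weight $-w(\sigma)$. It kills no $\tilde e_\gamma$, and $\hat P$ is torsion-free. By strictness and Proposition 3.1 iii), the Hodge filtration of the generic variation starts at $c(\sigma)$. That of its conjugate starts at $c(-\sigma)$.

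By Hodge symmetry the sum of these two indices is at most minus the weight, with equality exactly when there is a single Hodge type. The suppressed shifts add no constant to this inequality. One checks this, in each class of $\chi$ modulo $\mathbb Z$, on a rank one module $L_\tau$ with $|\tau|\le1$, for which $c(\tau)+c(-\tau)=|\tau|$.

ii) Suppose that $U$ is not admissible. By (2.4), Lemma 3.3 and Proposition 3.4, there are $\tau\in U$ and a Hodge quotient $Q$ of $\Delta_\tau$ with two properties: $Q$ is a subquotient of $\nabla_\sigma/L_\sigma$, and its support has a component $Z$ of codimension at most $\kappa(\sigma)$.

A simple quotient of $Q$ at the generic point of $Z$ gives a non-zero Hodge morphism $\Delta_\tau\to\hat P$ with $\mathrm{wt}\,P>-|\sigma|$. By Proposition 3.2 ii),
$$-|\sigma|<\mathrm{wt}\,P=\mathrm{codim}\,Z-w(\tau)\le\kappa(\sigma)-w(\tau).$$
Hence $w(\tau)<w(\sigma)$.

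Now let $U$ be admissible, $\tau\in U$ and $\gamma\in\tau^\circ$. By Proposition 3.4, some $qe_\gamma$ is a non-zero element of $\mathsf F_{-\deg\gamma}L_\sigma$. So $c(\sigma)\le c(\tau)$. By Definition 1.1, $-U$ is admissible too, so $c(-\sigma)\le c(-\tau)$. If $\sigma$ is tight, then i) applied to $\tau$ gives $w(\sigma)\le w(\tau)$. ⋄

Tightness is needed for the converse. In Example 1.4 iii), $w(\mathbb Za_1)=2$ and $w(\mathbb Z^3)=3$.

**Proposition 4.2.** *An irreducible summand $\mathbb V_\rho$ of $\mathbb S_\sigma$ has virtually abelian monodromy if and only if $\sigma$ is toral. For rational $\sigma$, the monodromy is then finite.*

**Proof:** Regard $\rho$ as a point of the torus $\mathbb T=\mathbb CG/\mathbb ZG$, where $G=F_\rho$. This torus parametrizes the rank one local systems on $O_G$.

The Fourier transform corresponds to the Fourier–Sato transform [8], which is defined over any coefficient ring. Apply the latter to the $!$- and $*$-extensions of the universal local system over $\mathbb Z[\mathbb T]$. On a fixed Zariski open set, this produces the generic local systems of $\Delta_\rho$ and $\nabla_\rho$, and the map between them, in an algebraic family. There are two consequences.

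- For rational $\rho$, the representation $\mathbb V_\rho$ preserves a lattice over the cyclotomic integers, and its Galois conjugates are the $\mathbb V_{k\rho}$.
- Stratify $\mathbb T$ according to the spans of faces that a coset meets. On each stratum $\ell$ is constant, so the $\mathbb V_\rho$ form an algebraic family defined over $\mathbb Q$.

Let $\sigma$ be rational. As in [4], $\mathbb V_\rho$ is finite if and only if all its conjugates are unitary. By Proposition 4.1, this means that $\sigma$ is toral. If $\mathbb V_\rho$ is virtually abelian, then on a finite cover it is a sum of rank one polarized variations, so it is unitary. The same applies to its conjugates, so it is finite.

For the general case, let $\Sigma\subset\mathbb T$ be the locus where the representation is virtually abelian or zero. A finite extension of a torus is the Zariski closure of an increasing union of finite groups. By Jordan's theorem it satisfies a law $[g^J,h^J]=1$, with $J$ depending only on the dimension of the representation. Conversely, this law makes the identity component abelian. So $\Sigma$ is closed in each stratum and defined over $\mathbb Q$.

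Moreover, $\rho\in\Sigma$ means that $\mathbb C(x)\otimes L_\rho$ splits into rank one connections over a finite extension of $\mathbb C(x)$. Hence the preimage of $\Sigma$ in $\mathbb CG$ is stable under $\mathrm{Aut}(\mathbb C)$. By [9, Theorem 1.3.1], a $\mathbb Q$-constructible set with this property is a Boolean combination of torsion translates of subtori.

Let $\mathbb T'$ be the smallest such translate through $\rho$. If $\rho\in\Sigma$, then $\Sigma$ contains a dense open subset of $\mathbb T'$. It therefore contains all points of $\mathbb T'$ in the stratum of $\rho$. The cosets $\rho'$ coming from specializations of $\sigma$ lie in this stratum and are Zariski dense in $\mathbb T'$. So $\rho\in\Sigma$ if and only if all these $\rho'$ lie in $\Sigma$, and the rational case applies. ⋄

Let $\mathcal H_{exp}(\alpha)$ be the span of the solutions $\varphi$ for which all $\partial_j\varphi/\varphi$ are algebraic. Let $\mathcal H_{alg}(\alpha)$ be the space of algebraic solutions.

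**Theorem 4.3.** *Let $\alpha\in\mathbb C^{n+1}$. Let $\mathcal T(\alpha)$ be the set of toral $\sigma\in\mathcal E(\alpha)$ such that $w(\tau)\ge w(\sigma)$ for every $\tau\subset\sigma$ in $\mathcal E(\alpha)$. Then*
$$\mathcal H_{exp}(\alpha)\cong\bigoplus_{\sigma\in\mathcal T(\alpha)}\mathbb S_\sigma,\qquad\dim\mathcal H_{exp}(\alpha)=\sum_{\sigma\in\mathcal T(\alpha)}b(\sigma).$$
*The space $\mathcal H_{alg}(\alpha)$ equals $\mathcal H_{exp}(\alpha)$ if $\alpha$ is rational, and is zero otherwise. The system has a non-zero Liouvillian solution if and only if $\mathcal T(\alpha)\ne\emptyset$.*

**Proof:** By regularity, the differential Galois group $\Gamma$ is the Zariski closure of the monodromy group. A solution has algebraic logarithmic derivatives exactly when it is an eigenvector of the identity component $\Gamma^0$. The span of these eigenvectors is semisimple under $\Gamma^0$, hence under $\Gamma$. So $\mathcal H_{exp}(\alpha)$ is the sum of the virtually abelian irreducible subrepresentations.

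The formulas now follow from Theorem 1.2, Proposition 4.2, and Proposition 4.1 ii) applied to a specialization. For rational $\alpha$ these summands have finite monodromy, so they consist of algebraic functions. A non-zero algebraic solution forces $\alpha$ to be rational, by homogeneity.

Finally, $\Gamma^0$ acts on the Liouvillian solutions through a solvable group. By the Lie–Kolchin theorem, a non-zero one exists if and only if $\Gamma^0$ has an eigenvector (compare [26]). ⋄

For non-resonant rational $\alpha$ there is a single coset $\sigma$, with $w=n+1$ and $b=\mathrm{vol}(\sigma)$. The theorem is then a form of Beukers' criterion [3].

We end with the curves of [10], for which
$$A=\begin{pmatrix}1&1&\cdots&1&1\\0&k_1&\cdots&k_m&d\end{pmatrix}.$$
Integral exponents were treated in Example 1.4 i), where all four cosets are toral. The case $d=2$ is a Gauss equation.

Let $\epsilon$ be the number of integers among $\alpha_2$ and $d\alpha_1-\alpha_2$. Let $\epsilon^+$ count how many of the following two conditions hold:
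$$\alpha_2\in\mathbb N\{k_1,\dots,k_m,d\},\qquad d\alpha_1-\alpha_2\in\mathbb N\{d-k_1,\dots,d-k_m,d\}.$$

**Theorem 4.4.** *Let $d\ge3$ and $\alpha\in\mathbb C^2\setminus\mathbb Z^2$. If $\epsilon^+>0$, then $\dim\mathcal H_{exp}(\alpha)=\epsilon^+$. If $\epsilon^+=0$, then $\dim\mathcal H_{exp}(\alpha)=d-\epsilon$ in the following cases, and otherwise there is no non-zero Liouvillian solution:*

i) *$\alpha_1\in\mathbb Z$;*

ii) *$\alpha\equiv\pm\frac1q(1,j)$ modulo $\mathbb Z^2$, with $q\in\{3,4,6\}$ and $d\le j\le q$;*

iii) *$d=3$ and $\alpha\equiv\frac k{10}(1,j)$ modulo $\mathbb Z^2$, with $j\in\{3,10\}$ and $\gcd(k,10)=1$.*

**Proof:** The coset $\sigma=\alpha+\mathbb Z^2$ contains $\epsilon$ vertex cosets, of which $\epsilon^+$ lie in $\mathcal E(\alpha)$. They are toral, with $w=b=1$. Also $w(\sigma)=2$ and $b(\sigma)=d-\epsilon$. It remains to decide when $\sigma$ is toral. It is toral if $\alpha_1\in\mathbb Z$, since then $c=1$ for every specialization and conjugate.

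Let $\alpha$ be rational with $\alpha_1\notin\mathbb Z$. Up to sign, $\alpha\equiv(s,\eta)$ with $0<s\le\frac12$ and $0<\eta\le1$. Since $d(1-s)>1$, the coset $-(s,\eta)+\mathbb Z^2$ has a point of degree $1-s$ in the open cone. The coset $(s,\eta)+\mathbb Z^2$ has one of degree $s+1$, and has one of degree $s$ exactly when $\eta<ds$. Thus
$$\sigma\text{ is tight}\iff ds\le\eta. \tag{4.1}$$

Suppose that $\sigma$ is toral, and let $q$ be the denominator of $s$. By (4.1), every reduced fraction with denominator $q$ lies within $1/d\le1/3$ of an integer. This excludes $q=2$. The numerators $(q-1)/2$, $q/2-1$ and $q/2-2$, for $q$ odd, $q\equiv0$ and $q\equiv2$ modulo $4$ respectively, leave only $q\in\{3,4,6,10\}$.

After conjugating we may take $s=\frac13,\frac14,\frac16,\frac3{10}$. The conjugates $k\eta$ with $k\equiv1\pmod q$ must all lie, modulo $1$, in the arc $[ds,1]\subset[\frac12,1]$.

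We claim that $q\eta\in\mathbb Z$. For $q=3$ the arc is a point. For even $q$, suppose the claim fails. Let $M$ be the order of $(s,\eta)$ modulo $\mathbb Z^2$, and let $p$ be a prime dividing $M/q$. The units $k\equiv1\pmod{M/p}$ move $\eta$ through all vertices of a regular $p$-gon if $p^2\mid M$, and through all but one otherwise.

- For $p\ge5$ these points do not fit in a half circle.
- For $p=3$ and $q=6$ all three vertices occur, and they do not fit either.
- For $p=3$ and $q=4$ or $10$, the arc is shorter than $\frac13$.
- For $p=2$ both vertices occur. This forces $\eta\in\{\frac12,1\}$, so $q\eta\in\mathbb Z$ after all.

This proves the claim. Checking (4.1) for the remaining exponents and their conjugates gives exactly ii) and iii).

Finally, an irrational $\alpha$ with $\alpha_1\notin\mathbb Z$ has infinitely many specializations with non-integral first coordinate. The lists ii) and iii) are finite modulo $\mathbb Z^2$, so $\sigma$ is not toral. ⋄
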